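\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\title[The Noether slope in maximal Albanese dimension]
{The Noether slope of varieties of maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
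Du, Ling and L\"u recently proved that $K^2\ge 4p_g-8$ for minimal surfaces of general type and of maximal Albanese dimension. Thus, for surfaces, the coefficient $2n!$ of the Severi inequality survives when $\chi$ is replaced by $p_g$. We show that this fails in every dimension $n\ge3$, and that the optimal coefficient is $n!\,e^{-\Theta(n)}$. There are threefolds of maximal Albanese dimension with $K^3=8(p_g-1)$ and $p_g$ arbitrarily large, and for $n\ge4$ even the inequality $K^n\ge n!\,p_g$ is false. In the other direction, we prove that $K^n\ge 1.93^{-n}\,n!\,p_g$ whenever $\chi>0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Noether inequality for a minimal surface $S$ of general type reads
$$
K_S^2\ge 2p_g(S)-4 .
$$
Debarre \cite{Debarre} improved it to $K_S^2\ge2p_g(S)$ for irregular surfaces. When $S$ is of maximal Albanese dimension, Du, Ling and L\"u \cite{DLL} have recently settled two conjectures of Manetti \cite{Manetti} and obtained the sharp inequality
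\begin{equation}\label{eq:DLL}
K_S^2\ge 4p_g(S)-8 .
\end{equation}
The coefficient $4$ is the one appearing in the Severi inequality
\begin{equation}\label{eq:Severi}
\vol(X)\ge 2n!\,\chi(X,\omega_X).
\end{equation}
The latter holds for every $n$-dimensional variety $X$ of general type and of maximal Albanese dimension, by Pardini \cite{Pardini} for $n=2$ and by Barja \cite{Barja} and Zhang \cite{Zhang} in general.

It is then natural to ask whether \eqref{eq:DLL} extends to higher dimensions as \eqref{eq:Severi} does. That is, is there a constant $b_n$ such that
\begin{equation}\label{eq:question}
\vol(X)\ge 2n!\,p_g(X)-b_n
\end{equation}
for all such $X$? In this paper we answer this question for every $n$, and we show that the correct coefficient is exponentially smaller than $2n!$.

Throughout the paper, we work over $\CC$, except in the proof of Proposition \ref{prop:jets}.

\subsection{The Noether slope}
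We first give a name to the optimal coefficient.

\begin{defi}
The \emph{Noether slope} $s_n$ is the supremum of the real numbers $s$ for which there is a constant $b$ such that
$$
\vol(X)\ge s\,p_g(X)-b
$$
for every smooth projective $n$-fold $X$ of general type and of maximal Albanese dimension.
\end{defi}

Clearly $s_1=2$, and $s_2=4$ by \cite{DLL}. Double covers of abelian varieties branched along smooth ample divisors show that $s_n\le 2n!$.

\subsection{Main results}
Our first theorem is the following.

\begin{theorem}\label{main1}
For every $n\ge1$, we have
\begin{equation}\label{eq:main1}
2^{1-n}\,n!\ \le\ s_n\ \le\ 2\left(\frac23\right)^{\lfloor (n-1)/2\rfloor} n! .
\end{equation}
In particular, an inequality of the form \eqref{eq:question} holds if and only if $n\le 2$.
\end{theorem}

The lower bound in \eqref{eq:main1} is a quick consequence of the Clifford--Severi inequality of \cite{Barja,BPS}. The new assertion is the upper bound, which comes from the following examples.

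\begin{theorem}\label{main2}
Let $k,l\ge0$ and $e\ge1$ be integers with $k+l\ge2$, and assume that $e=1$ if $l=0$. Then there is a smooth projective variety $X$ of dimension $n=2k+l$, of general type and of maximal Albanese dimension, such that
$$
\vol(X)=2^{k+1}n!\,e,\qquad p_g(X)=3^ke+1,\qquad \chi(X,\omega_X)=e,\qquad q(X)=n .
$$
\end{theorem}

For $k=l=1$, we obtain threefolds with
$$
\vol(X)=8\,(p_g(X)-1)
$$
and $p_g(X)=4,7,10,\ldots$, whereas the Severi coefficient is $12$. These examples have the smallest possible irregularity. The excess of $p_g$ over $\chi$ is caused by holomorphic $2$-forms, and a surface has no forms of degree strictly between $1$ and its dimension.

For $k=2$ and $l=0$, we obtain a fourfold with $\vol(X)=192$ and $p_g(X)=10$. It violates the inequality $\vol(X)\ge n!\,p_g(X)$, which holds for curves of genus at least two and, by Debarre's theorem, for irregular surfaces of general type. More generally:

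\begin{coro}\label{main3}
Let $n\ge4$ and $k=\lfloor n/2\rfloor$. There is an $n$-fold $X$ of general type and of maximal Albanese dimension with
$$
\vol(X)=\frac{2^{k+1}}{3^k+1}\,n!\,p_g(X)<n!\,p_g(X).
$$
\end{coro}

All these examples have $\chi>0$, which is the case where \eqref{eq:Severi} has content. In this case we improve the base $2$ in the lower bound of \eqref{eq:main1}.

\begin{theorem}\label{main4}
Let $X$ be a smooth projective $n$-fold of general type and of maximal Albanese dimension with $\chi(X,\omega_X)>0$. Then
$$
\vol(X)\ge \frac{n!}{c^{\,n}}\,p_g(X),\qquad\text{where } c=2^{12/13}\exp(3/208)<1.93 .
$$
\end{theorem}

Our results do not determine the exact value of $s_n$ for any $n\ge3$. In particular, we prove $s_3\le 8$, but we have not been able to prove equality.

\subsection{Related results}
The varieties in Theorem \ref{main2} are quotients of products by elementary abelian $2$-groups. Ein and Lazarsfeld \cite{EL} used a quotient of a product of three bielliptic curves to obtain a threefold of general type and of maximal Albanese dimension with $\chi=0$; see also \cite{CDJ}. If only curves are used in our construction, the resulting varieties satisfy $\vol=2n!(p_g-1)$. The exponential loss comes from the square of a curve of genus two with the involution exchanging its factors. This surface is one of the equality cases of \eqref{eq:DLL}.

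The proof of Theorem \ref{main4} counts lattice points in a Newton--Okounkov body \cite{LM,KK}. To control the shape of this body, we use a variant of Pardini's covering trick \cite{Pardini}, with the Frobenius isogeny in place of the multiplication map. The idea of measuring local positivity by Frobenius powers of a maximal ideal is due to Musta\c{t}\u{a} and Schwede \cite{MS}.

\subsection*{Notation and conventions}
For a smooth projective $n$-fold $X$, we write $\vol(X)$ for the volume of $K_X$, and we set
$$
p_g(X)=h^0(X,\omega_X),\quad P_2(X)=h^0(X,\omega_X^{2}),\quad q(X)=h^0(X,\Omega^1_X).
$$
The Albanese map is denoted by $a\colon X\to A$. We put $\widehat A=\Pic^0(A)$, and $\CP$ is the Poincar\'e bundle on $A\times\widehat A$. Pull-backs of line bundles from $A$ are denoted by the same letter. For $t\in\RR^n_{\ge0}$, we set $|t|=\sum t_i$.

\section{Products of varieties with involutions}

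\subsection{The construction}
For $1\le i\le s$, let $Z_i$ be a smooth projective variety of dimension $n_i\ge1$ with $K_{Z_i}$ ample, and let $\tau_i$ be a non-trivial involution of $Z_i$. Assume that $Z_i/\tau_i$ admits a generically finite morphism to an abelian variety. Set
$$
v_i=\frac{K_{Z_i}^{n_i}}{2\cdot n_i!},\qquad
h_i^{\pm}(t)=\sum_{j}\dim H^0(Z_i,\Omega^j_{Z_i})^{\pm}\,t^j ,
$$
where the superscript $\pm$ denotes the $(\pm1)$-eigenspace of $\tau_i^*$.

The group $(\ZZ/2)^s=\langle\tau_1,\ldots,\tau_s\rangle$ acts on $Z=Z_1\times\cdots\times Z_s$. Let $G$ be the subgroup of index two consisting of the products of an even number of the $\tau_i$. Let $X$ be a resolution of $Z/G$, and let $n=\sum n_i$.

\begin{prop}\label{prop:product}
The variety $X$ is of general type and of maximal Albanese dimension. Moreover,
\begin{align}
\vol(X)&=2n!\prod_{i=1}^s v_i, \label{eq:vol}\\
\sum_j h^0(X,\Omega_X^j)\,t^j&=\prod_{i=1}^s h_i^+(t)+\prod_{i=1}^s h_i^-(t). \label{eq:forms}
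\end{align}
\end{prop}

\begin{proof}
The variety $Z/G$ is a double cover of $\prod (Z_i/\tau_i)$. Hence $X$ is of maximal Albanese dimension.

Let $g\in G$ be non-trivial. Then $g$ acts non-trivially on at least two factors. So at each fixed point of $g$, its differential has the eigenvalue $-1$ with some multiplicity $d\ge2$, and all other eigenvalues are $1$. Thus $g$ is not a reflection, and its age is $d/2\ge1$. It follows that $Z\to Z/G$ is \'etale in codimension one and, by the Reid--Tai criterion \cite{Reid}, that $Z/G$ has canonical singularities. The pull-back of $K_{Z/G}$ is the ample divisor $K_Z$. Therefore $X$ is of general type, and
$$
\vol(X)=\frac{K_Z^n}{|G|}=\frac{n!}{2^{s-1}}\prod_{i=1}^s\frac{K_{Z_i}^{n_i}}{n_i!}=2n!\prod_{i=1}^s v_i .
$$

Holomorphic forms on the smooth locus of a variety with quotient singularities extend to any resolution \cite{Freitag}. Hence
$$
H^0(X,\Omega^j_X)=H^0(Z,\Omega_Z^j)^G .
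$$
Exactly two characters of $(\ZZ/2)^s$ are trivial on $G$: the trivial character, and the one sending every $\tau_i$ to $-1$. Now \eqref{eq:forms} follows from the K\"unneth formula.
\end{proof}

\subsection{Two kinds of factors}\label{subsec:factors}
We will use the following pairs $(Z_i,\tau_i)$.

\begin{itemize}
\item[(1)] Let $D_e$ be a double cover of an elliptic curve branched at $2e>0$ points, with its covering involution. It has genus $e+1$, so
\begin{equation}\label{eq:curve}
v=e,\qquad h^+(t)=1+t,\qquad h^-(t)=et .
\end{equation}

\item[(2)] Let $C$ be a curve of genus two, and let $\tau$ exchange the factors of $T=C\times C$. The Abel map $T/\tau\to\Pic^2(C)$ is birational, and $K_T^2=8$. Write $W=H^0(C,\omega_C)$. Then $\tau^*$ exchanges the two summands of $H^0(T,\Omega_T^1)=W\oplus W$. On $H^0(T,\omega_T)=W\otimes W$, it acts by
$$
\tau^*(p_1^*\alpha\wedge p_2^*\beta)=-\,p_1^*\beta\wedge p_2^*\alpha .
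$$
So the invariant part is $\bigwedge^2W$, and the anti-invariant part is $\mathrm{Sym}^2W$. We obtain
\begin{equation}\label{eq:surface}
v=2,\qquad h^+(t)=(1+t)^2,\qquad h^-(t)=2t+3t^2 .
\end{equation}
\end{itemize}

\begin{remark}
Let $p^-$ be the number of independent anti-invariant forms of top degree on a factor. What matters in Proposition \ref{prop:product} is the ratio $p^-/v$. It equals $1$ in (1) and $3/2$ in (2).

No surface $S$ gives a larger ratio. Indeed, $p^-\le p_g(S)-1$, because some non-zero $2$-form is pulled back from the abelian variety. By \cite[Theorem 1.1]{DLL}, either $K_S^2\ge4(p_g(S)-1)$, or $(K_S^2,p_g(S))$ equals $(6,3)$ or $(8g-8,2g)$ for some $g\ge2$. In each case $p_g(S)-1\le\frac38K_S^2=\frac32v$.
\end{remark}

\section{Estimates for pluricanonical systems}

In this section, $X$ is a smooth projective $n$-fold of general type and of maximal Albanese dimension. We write
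$$
v=\frac{\vol(X)}{n!} .
$$
Let $Y$ be the canonical model of $X$ \cite{BCHM}. After blowing up $X$, we may assume that $X\to Y$ is a morphism. Since $Y$ has rational singularities, the Albanese map factors through $Y$. We denote the induced morphism by $a$ as well.

\subsection{The bicanonical system}
We use the following form of the Clifford--Severi inequality. It is due to Barja \cite{Barja} for nef line bundles and to Barja, Pardini and Stoppino \cite[\S6]{BPS} in general. For every line bundle $L$ on $X$,
\begin{equation}\label{eq:CS}
\vol(L)\ge n!\,\min_{P\in\widehat A}h^0(X,L\otimes P).
\end{equation}

\begin{lemma}\label{lem:P2}
We have $P_2(X)\le 2^nv$.
\end{lemma}

\begin{proof}
Since $Y$ has canonical singularities and $K_Y$ is ample, the Kawamata--Viehweg vanishing theorem gives
$$
h^0(X,\omega_X^2\otimes P)=h^0(Y,\CO_Y(2K_Y)\otimes P)=\chi(Y,\CO_Y(2K_Y)\otimes P)
$$
for every $P\in\widehat A$. The last number does not depend on $P$. Now apply \eqref{eq:CS} to $L=\omega_X^2$.
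\end{proof}

\subsection{Jets at a general point}
The next result is the only place where the positivity of $\chi$ is used.

\begin{prop}\label{prop:jets}
Suppose that $\chi(X,\omega_X)>0$. Let $x\in X$ be a general point, and let $z_1,\ldots,z_n$ be a regular system of parameters at $x$. Then there is a constant $b$ with the following property. For infinitely many primes $p$, there is an integer $m$ with $p\le m\le p+b$ such that the evaluation map
$$
H^0(X,\omega_X^m)\longrightarrow \omega_X^m\otimes\CO_{X,x}/(z_1^p,\ldots,z_n^p)
$$
is surjective.
\end{prop}

\begin{proof}
We may work on $Y$. Let $Y^\circ$ be its smooth locus, and fix $r>0$ such that $rK_Y$ is Cartier. The proof has three steps.

\textbf{Step 1}: Choice of data.

By the generic vanishing theorem \cite{GL}, we have $h^0(Y,\omega_Y\otimes P)=\chi(X,\omega_X)>0$ for general $P\in\widehat A$. Hence there are a non-empty affine open subset $U\subset\widehat A$ and a non-zero section $\sigma$ of $\omega_Y\otimes\CP$ on $Y\times U$. Choose $r$ consecutive positive integers $j$ so large that, for each of them, there is a non-zero section $\sigma_j\in H^0(Y,\CO_Y(jK_Y))$.

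Since $x$ is general, we may assume that $x\in Y^\circ$, that $a$ is unramified at $x$, and that no $\sigma_j$ vanishes at $x$. After shrinking $U$, we may also assume that $\sigma$ has no zero on $\{x\}\times U$.

Spread out all these data, including $x$ and the $z_i$, over a finitely generated subring $R\subset\CC$. After localizing $R$, the properties just listed hold on every geometric fiber. We may also assume that $Y_R$ is flat over $R$ with normal geometric fibers, and that $\CO(rK)$ is a relatively ample line bundle.

\textbf{Step 2}: Surjectivity in characteristic $p$.

Consider the geometric fiber over a closed point of $\Spec R$ of characteristic $p$. We keep the same notation for the reductions, and we denote the absolute Frobenius morphism by $F$.

Let $\varphi\colon A^{(1/p)}\to A$ be the Frobenius isogeny, and let $N\subset\widehat A$ be the kernel of the dual isogeny. The Fourier--Mukai transform exchanges push-forward by an isogeny with pull-back by its dual \cite[(3.4)]{Mukai}. This gives isomorphisms of $\CO_A$-modules
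$$
F_*\CO_A\simeq\varphi_*\CO_{A^{(1/p)}}\simeq \mathrm{pr}_{A*}(\CP|_{A\times N}).
$$
Choose $P\in\widehat A$ such that the finite scheme $P+N$ is contained in $U$. For $g\in H^0(\CO_{P+N})$, we may then regard $g\sigma$ as a section of the vector bundle
$$
\omega_Y\otimes P\otimes a^*F_*\CO_A
$$
on $Y^\circ$. Since $\sigma$ has no zero on $\{x\}\times(P+N)$, these sections span the fiber at $x$.

The natural map $a^*F_*\CO_A\to F_*\CO_Y$ is surjective at $x$, because $a$ is unramified there. By the projection formula, the sheaf
$$
F_*(\omega_Y^p\otimes P^p)\simeq\omega_Y\otimes P\otimes F_*\CO_Y
$$
on $Y^\circ$ is therefore generated at $x$ by its global sections. In other words, $H^0(Y^\circ,\omega_Y^p\otimes P^p)$ surjects onto $\CO_{Y,x}/(z_1^p,\ldots,z_n^p)$, once we trivialize the line bundle at $x$.

Choose $j$ such that $r$ divides $m'=p+j$, and multiply by $\sigma_j$, which is a unit at $x$. Since $Y$ is normal, the resulting sections of the line bundle $\CO_Y(m'K_Y)\otimes P^p$ extend from $Y^\circ$ to $Y$. So the map
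\begin{equation}\label{eq:eval}
H^0(Y,\CO_Y(m'K_Y)\otimes Q)\longrightarrow\CO_{Y,x}/(z_1^p,\ldots,z_n^p)
\end{equation}
is surjective for $Q=P^p$.

\textbf{Step 3}: Return to characteristic zero.

Apply Serre vanishing to the projection $Y_R\times_R\widehat A_R\to\widehat A_R$. For every sufficiently large multiple $m'$ of $r$, the direct image of $\CO(m'K)\otimes\CP$ is locally free, and its formation commutes with base change. Hence, for large $p$, the maps \eqref{eq:eval} are the fibers of a map of vector bundles on the irreducible scheme $\widehat A_R$. By Step 2, this map is surjective at one point. It is therefore surjective on a dense open subset.

We conclude that \eqref{eq:eval} is surjective over $\CC$ for general $Q\in\widehat A$. We may take $Q^{-1}\in U$. Multiplying by $\sigma|_{Y\times\{Q^{-1}\}}$, which is a unit at $x$, we obtain the assertion with $m=p+j+1$. Since $\Spec R$ has closed points of arbitrarily large characteristic, the proposition follows.
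\end{proof}

\subsection{The Newton--Okounkov body}\label{subsec:body}
Fix \'etale coordinates $w_1,\ldots,w_n$ on a dense open subset of $X$, and trivialize $\omega_X$ there by $dw_1\wedge\cdots\wedge dw_n$. Let $x$ be a very general point, and set $z_i=w_i-w_i(x)$.

Order $\ZZ^n_{\ge0}$ first by $|\alpha|$ and then lexicographically, and denote this order by $\prec$. For a non-zero pluricanonical form $f$, let $\nu(f)$ be the smallest exponent occurring in its Taylor expansion in $z_1,\ldots,z_n$. Put
$$
\Gamma_m=\nu\bigl(H^0(X,\omega_X^m)\setminus\{0\}\bigr),\qquad
\Delta=\overline{\bigcup_{m\ge1}\tfrac1m\Gamma_m}\subset\RR^n_{\ge0}.
$$
Then $\#\Gamma_m=h^0(X,\omega_X^m)$ and $\Gamma_m+\Gamma_{m'}\subset\Gamma_{m+m'}$. By \cite{LM,KK}, the set $\Delta$ is a convex body of Euclidean volume $v$.

We say that a subset of $\ZZ_{\ge0}^n$ (resp. of $\RR^n_{\ge0}$) is a \emph{lower set} if, together with each of its points, it contains all coordinatewise smaller points of $\ZZ_{\ge0}^n$ (resp. of $\RR^n_{\ge0}$). The following fact is standard.

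\begin{lemma}\label{lem:lower}
Each $\Gamma_m$ is a lower set, and so is $\Delta$.
\end{lemma}

\begin{proof}
Let $\mathbf f$ be the vector of functions given by a basis of $H^0(X,\omega_X^m)$. Then $\alpha\in\Gamma_m$ if and only if $\partial^\alpha\mathbf f(x)$ is not a linear combination of the vectors $\partial^\beta\mathbf f(x)$ with $\beta\prec\alpha$. Since $x$ is very general, it follows that $\alpha\notin\Gamma_m$ if and only if there is a relation
$$
\partial^\alpha\mathbf f=\sum_{\beta\prec\alpha}c_\beta\,\partial^\beta\mathbf f,\qquad c_\beta\in\CC(X).
$$
Differentiating with respect to $w_i$, we get a relation of the same kind for the exponent obtained by adding $1$ to $\alpha_i$. Hence $\Gamma_m$ is a lower set. The statement for $\Delta$ follows by passing to the limit.
\end{proof}

\begin{lemma}\label{lem:mass}
If $\chi(X,\omega_X)>0$, then $\Delta_0=\{t\in\Delta : |t|\le n\}$ has volume at least $1$.
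\end{lemma}

\begin{proof}
Let $p$ and $m$ be as in Proposition \ref{prop:jets}. Since $\fm_x^{np}\subset(z_1^p,\ldots,z_n^p)$, the image of $H^0(X,\omega_X^m)$ in $\CO_{X,x}/\fm_x^{np}$ has dimension at least $p^n$. This dimension equals the number of $\alpha\in\Gamma_m$ with $|\alpha|<np$. All these $\alpha$ lie in $m\Delta_0$. Thus
$$
\#(m\Delta_0\cap\ZZ^n)\ge p^n\ge(m-b)^n
$$
for infinitely many $m$. Divide by $m^n$ and let $m\to\infty$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{main2} and Corollary \ref{main3}}
Apply Proposition \ref{prop:product} to the following $k+l$ factors from \S\ref{subsec:factors}: $k$ copies of $T$ and, if $l\ge1$, one copy of $D_e$ and $l-1$ copies of $D_1$. By \eqref{eq:curve} and \eqref{eq:surface}, we get $\vol(X)=2^{k+1}n!\,e$ and
$$
h(t):=\sum_j h^0(X,\Omega_X^j)\,t^j=(1+t)^n+e\,t^{k+l}(2+3t)^k .
$$
The coefficient of $t^n$ is $p_g(X)=1+3^ke$. Since $k+l\ge2$, the coefficient of $t$ is $q(X)=n$. Finally,
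$$
\chi(X,\omega_X)=(-1)^nh(-1)=(-1)^{n+2k+l}e=e .
$$
This proves Theorem \ref{main2}. Corollary \ref{main3} is the case $k=\lfloor n/2\rfloor$ and $e=1$, since $2^{k+1}<3^k+1$ for $k\ge2$.

\subsection{Proof of Theorem \ref{main1}}
The cases $n=1,2$ are known, so let $n\ge3$. Take $k=\lfloor(n-1)/2\rfloor\ge1$ and $l=n-2k\ge1$ in Theorem \ref{main2}. The resulting varieties satisfy
$$
\vol(X)=2n!\left(\frac23\right)^k\bigl(p_g(X)-1\bigr),
$$
and $p_g(X)\to\infty$ as $e\to\infty$. This gives the upper bound in \eqref{eq:main1}, and it shows that \eqref{eq:question} fails for every constant $b_n$.

For the lower bound, let $X$ be any $n$-fold of general type and of maximal Albanese dimension. In the notation of \S\ref{subsec:body}, the set $\Gamma_1$ is a finite subset of a totally ordered group. Therefore
$$
P_2(X)\ge\#(\Gamma_1+\Gamma_1)\ge 2p_g(X)-1 .
$$
By Lemma \ref{lem:P2}, we get $\vol(X)\ge2^{-n}n!\,(2p_g(X)-1)$. Hence $s_n\ge 2^{1-n}n!$.

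\subsection{Proof of Theorem \ref{main4}}
We keep the notation of \S\ref{subsec:body}. For $0\le k\le n$, let $N_k$ be the number of points of $\Gamma_1$ having exactly $k$ non-zero coordinates. Then $p_g(X)=\sum_kN_k$. We give one estimate which is efficient for large $k$ and another which is efficient for small $k$.

\textbf{Step 1}: We have
\begin{equation}\label{eq:large}
\sum_k2^kN_k\le2^nv .
\end{equation}

Let $\alpha\in\Gamma_1$, and let $\varepsilon\in\{0,1\}^n$ be supported in the support of $\alpha$. By Lemma \ref{lem:lower}, $\alpha-\varepsilon\in\Gamma_1$, so $2\alpha-\varepsilon\in\Gamma_2$. The point $2\alpha-\varepsilon$ determines $\varepsilon$ by the parity of its coordinates, and hence it determines $\alpha$. So the left-hand side of \eqref{eq:large} is at most $\#\Gamma_2=P_2(X)$. Now use Lemma \ref{lem:P2}.

\textbf{Step 2}: We have
\begin{equation}\label{eq:small}
N_k\le\left(\frac{n^k}{k!}\right)^3v .
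\end{equation}

Let $I\subset\{1,\ldots,n\}$ have $k$ elements, and let $J$ be its complement. Write $\Delta_I=\Delta\cap\RR^I$ and $\Delta_J=\Delta\cap\RR^J$. Let $v_I$ and $v_J$ be their volumes in $\RR^I$ and $\RR^J$, with the convention $v_\emptyset=1$.

If $\alpha\in\Gamma_1$ has support exactly $I$, then the unit cube $\alpha+(-1,0]^I$ lies in $\Delta_I$, by Lemma \ref{lem:lower}. These cubes are disjoint. So there are at most $v_I$ such points $\alpha$.

Both $\Delta_I$ and $\Delta_J$ contain the origin. Their convex hull therefore has volume $v_Iv_J/\binom nk$, and it is contained in $\Delta$. Thus
$$
v_Iv_J\le\binom nk v .
$$
Moreover, since $\Delta$ is a lower set, we have
$$
\Delta_0\subset\{t\in\RR^I_{\ge0}:|t|\le n\}\times\Delta_J .
$$
Lemma \ref{lem:mass} then gives $1\le\frac{n^k}{k!}\,v_J$. It follows that $v_I\le\binom nk\frac{n^k}{k!}\,v$. Summing over the $\binom nk$ choices of $I$ and using $\binom nk\le\frac{n^k}{k!}$, we obtain \eqref{eq:small}.

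\textbf{Step 3}: Conclusion.

By \eqref{eq:small},
$$
\sum_k2^{-12k}N_k\le v\sum_k\left(\frac{(n/16)^k}{k!}\right)^3\le v\exp\left(\frac{3n}{16}\right).
$$
Combining this with \eqref{eq:large} by H\"older's inequality, we get
$$
p_g(X)=\sum_k\bigl(2^kN_k\bigr)^{12/13}\bigl(2^{-12k}N_k\bigr)^{1/13}
\le 2^{12n/13}\exp\left(\frac{3n}{208}\right)v=c^{\,n}\,\frac{\vol(X)}{n!} .
$$
This proves Theorem \ref{main4}.

\end{document}
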